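# The exact range of the multiplicative Belinschi–Nica equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong proved that an equation between two measures on the unit circle is preserved when one evolves by free unitary Brownian motion and the other by the multiplicative Belinschi–Nica semigroup. We remove his zero-free hypothesis. For any driving measure with nonzero mean, the two flows become positive at the same explicit time, and the equation holds from then on. This determines which powers $\mu^{\boxtimes p}$, $p>1$, exist for a measure with mean $m\ne0$. They exist for all $p\ge 2/(1+|m|)$, and this bound is sharp. We also prove a converse: the equation, with a zero-free measure, is necessary for the free flow to exist at all times. The same argument on the real line answers a question of Anshelevich.

## 1. Introduction

### Notation

Let $\mathbb D$ be the open unit disc and $\mathcal P$ the set of probability measures on the unit circle. A *distribution* is a unital linear functional $\mu$ on $\mathbb C[X]$, with moments $m_n(\mu)=\mu(X^n)$. We write $\mu\in\mathcal P$ if these are the moments of a measure in $\mathcal P$. Define the formal series
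$$\psi_\mu(z)=\sum_{n\ge1}m_n(\mu)z^n,\qquad \eta_\mu=\frac{\psi_\mu}{1+\psi_\mu},\qquad f_\mu(z)=\frac{\eta_\mu(z)}z .$$
If $m_1(\mu)\neq0$, put $\Sigma_\mu(z)=\eta_\mu^{-1}(z)/z$. Free multiplicative convolution $\boxtimes$ is defined for all distributions, and $\Sigma_{\alpha\boxtimes\beta}=\Sigma_\alpha\Sigma_\beta$ when both means are nonzero [V].

By Herglotz's theorem, $\mu\in\mathcal P$ if and only if $\eta_\mu$ is a holomorphic self-map of $\mathbb D$. In that case $|f_\mu|\le1$. Note that $f_\mu(0)=m_1(\mu)$. Put
$$\mathcal P^\times=\{\mu\in\mathcal P:m_1(\mu)\ne0\},\qquad \mathcal P^*=\{\mu\in\mathcal P: f_\mu\text{ has no zero in }\mathbb D\}.$$

For $\mu\in\mathcal P^\times$, fix $\ell$ with $e^{-\ell}=m_1(\mu)$, and let $\log\Sigma_\mu$ be the branch equal to $\ell$ at $0$. Define distributions $\mu^{\boxtimes t}$ and $\mathbb M_t(\mu)$, for $t\geq 0$, by
$$\Sigma_{\mu^{\boxtimes t}}=e^{t\log\Sigma_\mu},\qquad f_{\mathbb M_t(\mu)}=\bigl(f_{\mu^{\boxtimes(1+t)}}\bigr)^{1/(1+t)}.$$
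The last power uses the logarithm equal to $-(1+t)\ell$ at $0$. On $\mathcal P^*$, the maps $\mathbb M_t$ are those of Arizmendi and Hasebe [AH]. Measures with the same mean are always given the same $\ell$.

Free unitary Brownian motion has laws $\lambda_t$ with $\Sigma_{\lambda_t}(z)=\exp(\frac t2\frac{1+z}{1-z})$. We write $\lambda=\lambda_1$, and take $\ell=1/2$ for it.

### Known results

Zhong [Z, Theorem 1.1] proved the following analogue of a theorem of Belinschi and Nica [BN]. If $\mu\in\mathcal P^*$ and $\nu\in\mathcal P$ satisfy $\Sigma_\lambda(\eta_\nu(z))=z/\eta_\mu(z)$, then for all $t\ge0$,
$$\Sigma_\lambda(\eta_{\nu\boxtimes\lambda_t}(z))=z/\eta_{\mathbb M_t(\mu)}(z),\qquad z\in\mathbb D.\tag{1}$$
The best related results I know are the following.

* **General driving measures.** Anshelevich [A1] extended the additive equation beyond the semicircle law. Anshelevich and Arizmendi [AA] transferred this general evolution to the circle by a wrapping map whose image is $\mathcal P^*$. So replacing $\lambda$ by another measure is not by itself new.
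* **Convolution powers.** Belinschi and Bercovici [BB] proved that $\mu^{\boxtimes p}\in\mathcal P$ for $p\ge1$ if $\mu\in\mathcal P^*$, and for $p\ge2$ if $\mu\in\mathcal P^\times$. Zhong [Z, §3.3] showed that $\mu\in\mathcal P^*$ if all powers $p>1$ exist *and are assumed subordinate to $\mu$*.
* **Existence of the flow.** On the line, $\nu\boxplus\tau^{\boxplus t}$ exists for all $t\geq0$ if the subordination distribution of $\nu\boxplus\tau$ with respect to $\nu$ is freely infinitely divisible ([Z, §2.2], [A2]). Anshelevich [A2, §3, Question] asked whether the converse holds.

### New results

For $\mu\in\mathcal P^\times$, call a Jordan curve in $\mathbb D$ *admissible* if it avoids the zeros of $\eta_\mu$ and surrounds at least one zero of $f_\mu$. Define
$$T(\mu)=\sup_{\gamma\text{ admissible}}\ \min_{w\in\gamma}\frac{\log|w|}{\log|f_\mu(w)|},\qquad \sup\emptyset=0 .$$
A small circle around a zero of $f_\mu$ is admissible. Hence $T(\mu)=0$ exactly when $\mu\in\mathcal P^*$.

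**Theorem 1.** Let $\nu\in\mathcal P$ and $\tau\in\mathcal P^\times$, and put $\nu_t=\nu\boxtimes\tau^{\boxtimes t}$. Consider the equation
$$\Sigma_\tau(\eta_\nu(z))=z/\eta_\mu(z)\quad\text{near }0.\tag{E}$$

(a) Suppose (E) holds with $\mu\in\mathcal P^\times$. For each $t>0$ the following four conditions are equivalent:
$$t\ge T(\mu);\qquad \nu_t\in\mathcal P;\qquad \mu^{\boxtimes(1+t)}\in\mathcal P;\qquad \mathbb M_t(\mu)\in\mathcal P.$$
When they hold, $\mathbb M_t(\mu)\in\mathcal P^*$ and
$$\Sigma_\tau(\eta_{\nu_t}(z))=z/\eta_{\mathbb M_t(\mu)}(z),\qquad z\in\mathbb D,\tag{2}$$
where the left side is continued analytically from $0$.

(b) We have $\nu_t\in\mathcal P$ for all $t\ge0$ if and only if (E) holds for some $\mu\in\mathcal P^*$.

Zhong's theorem is the case $\tau=\lambda$, $T(\mu)=0$ of (a). Solutions of (E) are plentiful. For any $\tau\in\mathcal P^\times$ and $\rho\in\mathcal P$, one can take $\eta_\nu=\eta_\tau\circ\eta_\rho$ and $f_\mu=f_\tau\circ\eta_\rho$. Then $T(\mu)>0$ whenever the range of $\eta_\rho$ contains a zero of $f_\tau$.

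**Theorem 2.** Let $\mu\in\mathcal P^\times$ and $p>1$. Then $\mu^{\boxtimes p}\in\mathcal P$ if and only if $p\ge1+T(\mu)$. If $\mu\notin\mathcal P^*$ and $r$ is the least modulus of a zero of $f_\mu$, then
$$1<1+T(\mu)\le\frac2{1+r}\le\frac2{1+|m_1(\mu)|}.$$
Moreover, $1+T(\mu)=2/(1+r)$ if and only if $\mu$ is supported on two points, and then $r=|m_1(\mu)|$.

In Zhong's own setting, the result takes the following form.

**Corollary 3.** Let $\mu\in\mathcal P$ be any measure with mean $e^{-1/2}$. There is a unique distribution $\nu$ with $\Sigma_\lambda(\eta_\nu(z))=z/\eta_\mu(z)$. For $t>0$, we have $\nu\boxtimes\lambda_t\in\mathcal P$ if and only if $t\ge T(\mu)$, and then (1) holds. This includes every $t\ge\tanh(1/4)$, and no smaller constant works for all such $\mu$.

**Corollary 4.** For $\mu\in\mathcal P^\times$, the set $J(\mu)=\{p>0:\mu^{\boxtimes p}\in\mathcal P\}$ is either $(0,\infty)$ or $\{a\}\cup[b,\infty)$ with $0<a\le b<2a$. Every set of the latter form that contains $1$ and has $a<b$ occurs.

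Theorem 1(b) has counterparts on the line and the half-line. For a probability measure $\nu$ on $\mathbb R$, let $F_\nu$ be its reciprocal Cauchy transform and $\varphi_\nu(z)=F_\nu^{-1}(z)-z$ its Voiculescu transform.

**Theorem 5.** (a) Let $\nu,\tau$ be arbitrary probability measures on $\mathbb R$. Let $\sigma$ be the subordination distribution, defined by $F_{\nu\boxplus\tau}=F_\nu\circ F_\sigma$. Then $\varphi_\nu+t\varphi_\tau$ is the Voiculescu transform of a probability measure for every $t\ge0$ if and only if $\sigma$ is $\boxplus$-infinitely divisible.

(b) Let $\nu,\tau\ne\delta_0$ be probability measures on $[0,\infty)$. Then $\Sigma_\nu\Sigma_\tau^t$ is the $\Sigma$-transform of a probability measure on $[0,\infty)$ for every $t\ge0$ if and only if $\Sigma_\tau\circ\eta_\nu$ is the $\Sigma$-transform of a $\boxtimes$-infinitely divisible one.

Part (a) answers Anshelevich's question affirmatively, with no moment assumptions.

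As a formal identity, (2) follows from Zhong's comparison of subordination functions (Section 2). The new work concerns positivity. Section 3 identifies a topological obstruction to it. Section 5 shows that positivity at all times forces joint analyticity in time and space.

## 2. Formal identities

For distributions $\alpha,\beta$ with $m_1(\beta)\ne0$, we have (compare [Z, §3.1])
$$\eta_{\alpha\boxtimes\beta}\bigl(z\,\Sigma_\beta(\eta_\alpha(z))\bigr)=\eta_\alpha(z).\tag{3}$$
If $m_1(\alpha)\ne0$, this follows by putting $x=\eta_\alpha(z)$ in $\eta_{\alpha\boxtimes\beta}^{-1}(x)=\eta_\alpha^{-1}(x)\Sigma_\beta(x)$. For fixed $\beta$, each coefficient in (3) is a polynomial in the moments of $\alpha$. So (3) also holds when $m_1(\alpha)=0$.

Now assume (E). Evaluating at $0$ gives $m_1(\tau)=m_1(\mu)=e^{-\ell}$. Write $f=f_\mu$, and let $u$ be the germ with $e^{-u}=f$ and $u(0)=\ell$. Then
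$$u=(\log\Sigma_\tau)\circ\eta_\nu=(\log\Sigma_\mu)\circ\eta_\mu .$$
Let $H_t(w)=we^{tu(w)}$, and let $\omega_t$ be its inverse germ at $0$. We obtain the identities of germs
$$\eta_{\nu_t}=\eta_\nu\circ\omega_t,\qquad \eta_{\mu^{\boxtimes(1+t)}}=\eta_\mu\circ\omega_t,\qquad f_{\mathbb M_t(\mu)}=f\circ\omega_t.\tag{4}$$
The first two follow from (3). For the third, $\omega_t=ze^{-tu(\omega_t)}$ gives $\eta_\mu(\omega_t)=ze^{-(1+t)u(\omega_t)}$.

Substituting $\omega_t$ into (E) gives (2) near $0$. Nothing in this section uses positivity of $\nu$.

## 3. The threshold

Fix $\mu\in\mathcal P^\times$ and $t>0$. The functions $f,u,H_t,\omega_t$ above depend only on $\mu$, $\ell$ and $t$. Put
$$\Omega_t=\{w\in\mathbb D:|w|<|f(w)|^t\}.$$

**Proposition 6.**

(a) If $t\ge T(\mu)$, then $u$ extends holomorphically to $\Omega_t$, and $\omega_t$ extends to a conformal map of $\mathbb D$ onto $\Omega_t$.

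(b) If $t<T(\mu)$ and $\Phi$ is any nonconstant holomorphic function on $\mathbb D$, then the germ $\Phi\circ\omega_t$ has no holomorphic extension to $\mathbb D$.

For zero-free $f$, part (a) is due to Belinschi and Bercovici [BB].

*Proof.* **Step 1: sublevel sets.** The function $h(w)=|w|\,|f(w)|^{-t}$ is continuous from $\mathbb D$ to $[0,\infty]$, and $h(w)\ge|w|$. So for $0<s<1$, the set $\{h\le s\}$ is a compact subset of $\Omega_t=\{h<1\}$.

The set $U_s=\{h<s\}$ is connected. Indeed, on a component not containing $0$, the function $\log h$ would be harmonic with boundary value $\log s$. It would then equal $\log s$ throughout, which is impossible. Hence $\Omega_t=\bigcup_sU_s$ is connected too.

Since $f$ has no zero in $\Omega_t$, the germ $H_t$ continues along every path in $\Omega_t$. Each branch satisfies
$$|H_t|=h,\qquad \frac{H_t'(w)}{H_t(w)}=\frac{f(w)-twf'(w)}{wf(w)}.\tag{5}$$
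The numerator is nonzero at $0$, so it has at most countably many zeros. Call $s\in(0,1)$ *regular* if $\{h=s\}$ contains none of them. For regular $s$, the set $\partial U_s=\{h=s\}$ is a finite disjoint union of analytic Jordan curves, and $U_s$ lies on exactly one side of each.

**Step 2: $\Omega_t$ is simply connected if and only if $t\ge T(\mu)$.** By definition, $t<T(\mu)$ means that some admissible curve lies in $\Omega_t$. Such a curve surrounds a zero of $f$, which is not in $\Omega_t$. So $\Omega_t$ is then not simply connected.

Conversely, suppose $\Omega_t$ is not simply connected. It is the increasing union of the domains $U_s$ with $s$ regular, so one of these is not simply connected. An inner boundary curve $\gamma$ of this $U_s$ bounds a Jordan domain $\Delta$ such that
$$\overline\Delta\subset\mathbb D\setminus U_s,\qquad h=s\text{ on }\gamma,\qquad U_s\cup\overline\Delta\text{ is a neighbourhood of }\gamma.\tag{6}$$
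In particular $0\notin\overline\Delta$. If $f$ had no zero in $\Delta$, then $\log h$ would be harmonic near $\overline\Delta$ and constant on $\gamma$, hence constant on $\overline\Delta$. This contradicts the regularity of $s$. Thus $\gamma$ is an admissible curve in $\Omega_t$, and $t<T(\mu)$.

**Step 3: proof of (a).** The domain $\Omega_t$ is simply connected, so $u$ and $H_t$ extend to it. The map $H_t:\Omega_t\to\mathbb D$ is proper, because the sets $\{h\le s\}$ are compact. Its only zero is the simple zero at $0$. It therefore has degree one and is biholomorphic.

**Step 4: proof of (b).** Take $s,\gamma,\Delta$ as in (6). Suppose that $\Phi\circ\omega_t$ extends to a holomorphic function $\Psi$ on $\mathbb D$. Every branch of $H_t$ on $\Omega_t$ takes values in $\mathbb D$. By analytic continuation, every branch satisfies
$$\Phi=\Psi\circ H_t.\tag{7}$$

Put $M=\max_\gamma|\Phi|$, and continue a branch of $H_t$ along $\gamma$. Its modulus stays equal to $s$. By (5) and the regularity of $s$, the derivative of its argument with respect to arc length is a single-valued, continuous, nowhere zero function on $\gamma$. After sufficiently many circuits of $\gamma$, its values therefore cover the whole circle $|z|=s$.

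By (7), $|\Psi|\le M$ on that circle, and hence on the disc $|z|\le s$. Applying (7) again gives $|\Phi|\le M$ on $U_s$. The maximum principle also gives $|\Phi|\le M$ on $\overline\Delta$. By (6), $|\Phi|$ has a local maximum at a point of $\gamma$. So $\Phi$ is constant, a contradiction. ∎

## 4. Consequences of the threshold

**Proof of Theorem 1(a).** Suppose $t\ge T(\mu)$. By Proposition 6(a), $\eta_\nu\circ\omega_t$ and $\eta_\mu\circ\omega_t$ are holomorphic self-maps of $\mathbb D$. The function $f\circ\omega_t$ is holomorphic, bounded by $1$ and zero-free. By (4), all three distributions are in $\mathcal P$, and $\mathbb M_t(\mu)\in\mathcal P^*$. Identity (2) holds near $0$, and its right side is holomorphic on $\mathbb D$.

Suppose $0<t<T(\mu)$. Then $f$ has a zero, so it is nonconstant. By (E), $\eta_\nu$ is nonconstant too. Apply Proposition 6(b) with $\Phi=\eta_\nu$, $\eta_\mu$ and $f$. By (4), none of the three distributions is in $\mathcal P$. ∎

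**Proof of Theorem 2.** The first assertion is Theorem 1(a) with $\nu=\tau=\mu$.

*Upper bound.* Let $a$ be a zero of $f=f_\mu$, and put
$$\alpha=|a|,\qquad \kappa_a=\frac{1+\alpha}{1-\alpha},\qquad b_a(w)=\frac{w-a}{1-\bar aw}.$$
The Schwarz lemma gives $|f|\le|b_a|$. In particular $|m_1(\mu)|\le\alpha$. For $\alpha<x\le1$,
$$x\frac d{dx}\log\frac{x-\alpha}{1-\alpha x}=\frac{1-\alpha^2}{1+\alpha^2-\alpha(x+1/x)}\ge\kappa_a .$$
Dividing by $x$ and integrating up to $1$ gives $(x-\alpha)/(1-\alpha x)\le x^{\kappa_a}$. Thus
$$|f(w)|\le|b_a(w)|\le|w|^{\kappa_a}\quad\text{on the slit } S_a=\{xa/\alpha:\alpha\le x<1\}.\tag{8}$$
An admissible curve surrounding $a$ must meet $S_a$. At a meeting point, $\log|w|/\log|f(w)|\le1/\kappa_a$. Hence $T(\mu)\le(1-r)/(1+r)$, which is the stated bound.

*Equality.* A measure is supported on exactly two points if and only if its $\eta$-transform is a Blaschke product of degree two. This means $f=\zeta b_a$ with $|\zeta|=1$, and then $r=|a|=|m_1(\mu)|$. The circles $|w|=x$ with $r<x<1$ are admissible, and they give
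$$T(\mu)\ge\lim_{x\uparrow1}\frac{\log x}{\log\frac{x-r}{1-rx}}=\frac{1-r}{1+r}.$$

*Strict inequality otherwise.* Suppose $f$ is not of this form, and let $a$ be a zero with $|a|=r$. Then $g=f/b_a$ maps $\mathbb D$ into $\mathbb D$. Put $c=(1-|g(0)|)/2>0$. For $r\le|w|<1$, the Schwarz–Pick lemma gives
$$-\log|g(w)|\ge1-|g(w)|\ge c(1-|w|)\ge -cr\log|w| .$$
So (8) improves to $|f(w)|\le|w|^{\kappa_a+cr}$ on $S_a$. There are finitely many zeros of modulus $r$, and all other zeros have modulus at least some $r'>r$. The slit argument now gives $T(\mu)<(1-r)/(1+r)$. ∎

**Proof of Corollary 3.** We have $\Sigma_\lambda\circ\eta_\nu=\exp(\frac12+\psi_\nu)$. So the equation says $\psi_\nu=u-\frac12$, which determines $\nu$. By (4),
$$\tfrac12+\psi_{\nu\boxtimes\lambda_t}=u\circ\omega_t .$$
If $t\ge T(\mu)$, the right side is holomorphic on $\mathbb D$ with nonnegative real part. Then $\nu\boxtimes\lambda_t\in\mathcal P$ by Herglotz's theorem, and (1) follows from Section 2.

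Conversely, if $\nu\boxtimes\lambda_t\in\mathcal P$, then $f\circ\omega_t=e^{-u\circ\omega_t}$ extends to $\mathbb D$. Proposition 6(b) excludes $t<T(\mu)$, since $f$ would then be nonconstant.

By Theorem 2, the largest value of $T(\mu)$ for the given mean is $(1-e^{-1/2})/(1+e^{-1/2})=\tanh(1/4)$. ∎

**Proof of Corollary 4.** The moments of $\mu^{\boxtimes p}$ are continuous in $p$ and $\mathcal P$ is weakly compact. So $J(\mu)$ is closed in $(0,\infty)$. For $p\in J(\mu)$, Theorem 2 applied to $\mu^{\boxtimes p}$ gives
$$J(\mu)\cap[p,\infty)=\{p\}\cup[b_p,\infty),\qquad p\le b_p<2p.$$
If $\inf J(\mu)=0$, it follows that $J(\mu)=(0,\infty)$. Otherwise take $p=\min J(\mu)$.

Now let $a<b<2a$ and $1\in\{a\}\cup[b,\infty)$. Choose a two-point measure $\beta$ with $2/(1+|m_1(\beta)|)=b/a$. Theorem 2 and the first part give $J(\beta)=\{1\}\cup[b/a,\infty)$. This set contains $1/a$, and $\mu=\beta^{\boxtimes 1/a}$ has the required set of exponents. ∎

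## 5. Positivity at all times forces the equation

We now know only that each $\nu_t$ is a probability measure. The characteristic relation (3) is then available only on a small set, and the task is to continue it. The first tool is Bernstein's classical argument on separate analyticity (see [S]). We include its proof.

**Lemma 7.** Let $I$ be a nondegenerate compact interval, and let $g_t:\mathbb D\to\mathbb D$ be holomorphic for each $t\in I$. Suppose that for some $\delta>0$, the function $g_t(z)$ on $I\times\delta\mathbb D$ extends holomorphically to $W\times\delta\mathbb D$, where $W$ is a complex neighbourhood of $I$. Then the same holds with any $R<1$ in place of $\delta$, after shrinking $W$.

*Proof.* We may take $I=[-1,1]$. For $k>1$, let $E_k$ be the filled ellipse $\{(\zeta+\zeta^{-1})/2:1\le|\zeta|\le k\}$. Choose $k$ with $E_k\subset W$.

Write the extension as $\sum c_n(t)z^n$, with $c_n$ holomorphic on $W$. Cauchy's estimates give $|c_n|\le C^{n+1}$ on $E_k$ for some $C>1$. They also give $|c_n|\le1$ on $I$, since $g_t$ maps $\mathbb D$ into $\mathbb D$.

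Apply the three circles theorem to $c_n((\zeta+\zeta^{-1})/2)$. For $0<\theta<1$, it gives $|c_n|\le C^{\theta(n+1)}$ on $E_{k^\theta}$. If $C^\theta R<1$, the series converges uniformly on $E_{k^\theta}\times R\mathbb D$. ∎

**Proposition 8.** Let $D\subsetneq\mathbb C$ be a simply connected domain. Let $g_t:D\to D$, $t\ge0$, be holomorphic maps with $g_0$ nonconstant. Let $u$ be holomorphic on a domain $V\subset D$, and let $X_t$ be one of the two families
$$X_t(z)=z+tu(z),\qquad X_t(z)=ze^{tu(z)}.$$
Suppose that for every $A>0$ there is a nonempty open set $V_A\subset V$ such that
$$X_t(V_A)\subset D\quad\text{and}\quad g_t\circ X_t=g_0\text{ on }V_A\qquad(0\le t\le A).\tag{9}$$
Then $u$ extends meromorphically to $D$. Moreover, if $z\in D$ is not a pole and $X_s(z)\in D$ for $0\le s\le t$, then $g_t(X_t(z))=g_0(z)$.

*Proof.* **Joint analyticity.** Fix $t_0\ge0$ and $A>t_0$. Choose $z_0\in V_A$ with $g_0'(z_0)\ne0$, and put $\zeta_0=X_{t_0}(z_0)$. By (9) and the chain rule, $X_{t_0}'(z_0)\ne0$.

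The function $X_t(z)$ is holomorphic on $\mathbb C\times V$. The implicit function theorem therefore gives a holomorphic function $Y(t,\zeta)$ near $(t_0,\zeta_0)$, with values in $V_A$, such that $X_t(Y(t,\zeta))=\zeta$. For real $t\ge0$ near $t_0$ and $\zeta$ near $\zeta_0$, (9) gives
$$g_t(\zeta)=g_0(Y(t,\zeta)).$$
The right side is holomorphic in both variables and takes values in $D$.

Conjugate by a Riemann map $D\to\mathbb D$ sending $\zeta_0$ to $0$. Apply Lemma 7 with $I=[0,\infty)\cap[t_0-\varepsilon,t_0+\varepsilon]$ for small $\varepsilon$. Since $t_0$ was arbitrary, $g_t(\zeta)$ is the restriction of a holomorphic function of two variables near every point of $[0,\infty)\times D$.

**Continuation of $u$.** In particular, $\dot g_0=\partial_tg_t|_{t=0}$ is holomorphic on $D$. Differentiating (9) at $t=0$ gives, on $V_1$,
$$u=-\dot g_0/g_0'\qquad\text{or}\qquad u=-\dot g_0/(zg_0'),$$
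according to the form of $X_t$. This formula extends $u$ meromorphically to $D$.

**Continuation of (9).** Let $D'$ be $D$ with the poles of $u$ removed. It is connected. Put $B(t,z)=g_t(X_t(z))-g_0(z)$. This function extends holomorphically near each point $(0,z)$ with $z\in D'$. Its Taylor coefficients in $t$ are holomorphic on $D'$ and vanish on $V_1$, so they vanish on $D'$.

Fix $z\in D'$. The function $B(\cdot,z)$ is real analytic on any interval $[0,t]$ on which $X_s(z)$ stays in $D$. It vanishes to infinite order at $0$, so it vanishes on that interval. ∎

**Proof of Theorem 1(b).** If (E) holds with $\mu\in\mathcal P^*$, then $T(\mu)=0$ and part (a) applies.

Conversely, suppose $\nu_t\in\mathcal P$ for all $t\geq0$. If $\eta_\nu\equiv0$, take $\eta_\mu(z)=m_1(\tau)z$. Otherwise apply Proposition 8 with
$$D=\mathbb D,\qquad g_t=\eta_{\nu_t},\qquad u=(\log\Sigma_\tau)\circ\eta_\nu,\qquad X_t(z)=ze^{tu(z)}.$$
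Hypothesis (9) holds on small discs about $0$, by (3). So $u$ is meromorphic on $\mathbb D$.

Suppose $z$ is not a pole and $\operatorname{Re}u(z)<0$. Then $X_t(z)\in\mathbb D$ for all $t\geq0$. Proposition 8 and the Schwarz lemma give
$$|\eta_\nu(z)|=|\eta_{\nu_t}(X_t(z))|\le|z|e^{t\operatorname{Re}u(z)}\longrightarrow0\qquad(t\to\infty).$$
The set of such $z$ is open and $\eta_\nu\not\equiv0$, so this set is empty. Thus $\operatorname{Re}u\ge0$ away from the poles, which also rules out poles. Now $\eta_\mu(z)=ze^{-u(z)}$ defines a measure $\mu\in\mathcal P^*$ satisfying (E). ∎

**Proof of Theorem 5(a).** Sufficiency is the known implication quoted in the introduction. For necessity, we use the following facts about a probability measure $\rho$ on $\mathbb R$ [BV]:

* $\operatorname{Im}F_\rho(z)\ge\operatorname{Im}z$ on the upper half-plane $\mathbb C^+$.
* $F_\rho(z)/z\to1$ and $\varphi_\rho(z)/z\to0$ as $z\to\infty$ nontangentially.
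* $\rho$ is $\boxplus$-infinitely divisible if and only if $\varphi_\rho$ extends holomorphically to $\mathbb C^+$ with nonpositive imaginary part.

Put $u=\varphi_\tau\circ F_\nu$. This is $\varphi_\sigma$ [A2, Lemma 1]. It is holomorphic on a truncated cone $V=\{x+iy:|x|<y,\ y>N\}$, and $u(z)=o(z)$ there.

Let $\nu_t$ have Voiculescu transform $\varphi_\nu+t\varphi_\tau$. For each $t\geq0$ and all sufficiently large $z\in V$, we have $F_{\nu_t}^{-1}(F_\nu(z))=z+tu(z)$, so
$$F_{\nu_t}(z+tu(z))=F_\nu(z).$$
Given $A$, increase $N$ to obtain a truncated cone $V_A$ on which $A|u(z)|<\operatorname{Im}z$. By the identity theorem, the last display holds on all of $V_A$ for every $t\in[0,A]$. So Proposition 8 applies with $D=\mathbb C^+$ and $g_t=F_{\nu_t}$.

If $z$ is not a pole and $\operatorname{Im}u(z)>0$, then for all $t\ge0$,
$$\operatorname{Im}F_\nu(z)=\operatorname{Im}F_{\nu_t}(z+tu(z))\ge\operatorname{Im}z+t\operatorname{Im}u(z).$$
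This is impossible for large $t$. Hence $\operatorname{Im}u\le0$, there are no poles, and $\sigma$ is infinitely divisible. ∎

**Proof of Theorem 5(b).** Let $D=\mathbb C\setminus[0,\infty)$. We use two known descriptions.

* The $\eta$-transforms of probability measures $\ne\delta_0$ on $[0,\infty)$ are exactly the holomorphic maps $\eta:D\to D$ that commute with conjugation and satisfy $\eta(0-)=0$ and $\arg z\le\arg\eta(z)<\pi$ on $\mathbb C^+$ [BB].
* The $\Sigma$-transforms of the infinitely divisible ones are exactly the functions $e^u$, where $u$ is holomorphic on $D$, commutes with conjugation, and has $\operatorname{Im}u\le0$ on $\mathbb C^+$ [BV, §6].

Suppose $\Sigma_\tau\circ\eta_\nu=\Sigma_\sigma$ with $\sigma$ infinitely divisible. Then $\eta_\nu\circ\eta_{\sigma^{\boxtimes t}}$ is an $\eta$-transform. Its inverse near $0-$ is $x\Sigma_\nu(x)\Sigma_\tau(x)^t$, as required.

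Conversely, suppose $\Sigma_{\nu_t}=\Sigma_\nu\Sigma_\tau^t$ for probability measures $\nu_t$ on $[0,\infty)$, $t\ge0$. The function $u=\log(\Sigma_\tau\circ\eta_\nu)$ is real-valued and analytic on an interval $(-\varepsilon,0)$. The identity $\eta_{\nu_t}(xe^{tu(x)})=\eta_\nu(x)$ holds near $0-$, hence on the whole interval. So (9) holds on small discs about $-\varepsilon/2$, with $g_t=\eta_{\nu_t}$ and $X_t(z)=ze^{tu(z)}$. By Proposition 8, $u$ extends meromorphically to $D$. The extension commutes with conjugation.

Suppose $z\in\mathbb C^+$ is not a pole and $\operatorname{Im}u(z)>0$. Then $X_t(z)$ reaches the negative axis at a finite time $t$ without leaving $D$. So $\eta_\nu(z)=\eta_{\nu_t}(X_t(z))$ is real, a contradiction. Hence $\operatorname{Im}u\le0$ on $\mathbb C^+$.

It follows that any pole $x_0$ of $u$ is negative and simple. Then $u(x)\to-\infty$ as $x\to x_0$ from one side, and along this approach
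$$\eta_\nu(x)=\eta_{\nu_1}(xe^{u(x)})\to0.$$
This contradicts $\eta_\nu(x_0)<0$. So $u$ is holomorphic on $D$, and $e^u$ is the $\Sigma$-transform of an infinitely divisible measure. ∎
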